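\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A_f}
\newcommand{\VV}{\mathbb V}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ff}{\mathbf f}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
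\DeclareMathOperator{\diag}{diag}

\title[Inertial $h$-cobordisms of smooth 4-manifolds]{Inertial $h$-cobordisms of smooth 4-manifolds with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, oriented, smooth 4-manifold with finite fundamental group $\pi$. We prove that every element of $\Wh(\pi)$ is the torsion of a smooth $h$-cobordism from $M$ to itself, once the Euler characteristic of $M$ exceeds an explicit constant depending only on $\pi$. For spin manifolds the constant is optimal: at the threshold we construct manifolds with finite fundamental group that are smoothly $h$-cobordant but not $s$-cobordant.
\end{abstract}

\maketitle

\section{Introduction}

Our 4-manifolds are compact, connected and oriented, and $h$-cobordisms between them are products along the boundary. An $h$-cobordism $W\colon M\leadsto N$ has a torsion $\tau(W,M)$ in the Whitehead group $\Wh(\pi_1(M))$, and is an \emph{$s$-cobordism} when this vanishes. It is \emph{inertial} if $N$ is diffeomorphic to $M$ (homeomorphic, in the topological category). Fix a smooth 4-manifold $M$ whose fundamental group $\pi$ is finite.

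\begin{question}\label{q:inertial}
Is every $x\in\Wh(\pi)$ the torsion of a smooth inertial $h$-cobordism on $M$?
\end{question}

A positive answer also settles the next question for $M$. For arbitrary fundamental groups it was posed in \cite[Question 1.16]{KPR}.

\begin{question}\label{q:hs}
If $N$ is smoothly $h$-cobordant to $M$, must it be smoothly $s$-cobordant to $M$?
\end{question}

Kupers and Powell \cite[Theorem A and Corollary B]{KP} answered both questions positively in three situations:
\begin{enumerate}[(KP1)]
\item $\SK_1(\Z\pi)=0$ and $L_5^s(\Z\pi)\to L_5^h(\Z\pi)$ is injective;
\item $\SK_1(\Z\pi)=0$ and $M$ is closed and has a topological $S^2\times S^2$ summand;
\item $M$ is closed and has a smooth $S^2\times S^2$ summand.
\end{enumerate}
Our first result needs neither an $S^2\times S^2$ summand nor any assumption on $\SK_1$ or on $L$-groups. Our second shows that the hypotheses cannot be dropped altogether.

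The first result rests on a linear algebra condition. Let $\lambda$ be the $\Z\pi$-valued intersection form on $\pi_2(M)$, and let $v_1,\dots,v_m$ generate the $\Z\pi$-module $V_0=\ker(w_2\colon\pi_2(M)\to\Z/2)$. An irreducible representation $\rho\colon\pi\to\GL(S)$ gives a block matrix $(\rho(\lambda(v_i,v_j)))_{i,j}$. If $S$ is defined over $\ol\F_p$, let $r(S)$ be the rank of this matrix. If $S$ is complex, take $\rho$ unitary, and let $r(S)$ be the smaller of the numbers of positive and of negative eigenvalues. Write $\pi^2\le\pi$ for the subgroup generated by the squares. A \emph{sign character} is a one-dimensional representation with values in $\{\pm1\}$, possibly trivial.

\begin{definition}\label{def:enough}
We say $M$ \emph{has enough spheres} if $r(S)\ge\min\{2,\dim S\}$ for every irreducible $S$ over $\mathbb C$ or over any $\ol\F_p$. Sign characters are exempt in characteristic $0$ and in characteristics not dividing $|\pi^2|$.
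\end{definition}

For closed manifolds this can be deduced from the Euler characteristic. For $S$ irreducible over $\ol\F_p$, put $h_i(S)=\dim H_i(\pi;S)$ and
\[
\nu(S)=\frac{h_2(S)-h_1(S)+h_0(S)}{\dim S},\qquad e(\pi)=\Big\lceil\, 2\max_{p,S}\nu(S)\Big\rceil .
\]
These numbers go back to Swan \cite{Swan}. Every finite 2-complex $K$ with fundamental group $\pi$ has $\chi(K)\ge\nu(S)$, so $2\le e(\pi)\le2\chi(K)$.

\begin{thmx}\label{thm:A}
Let $M$ be a smooth 4-manifold with finite fundamental group $\pi$. If $M$ has enough spheres, then every $x\in\Wh(\pi)$ is the torsion of a smooth inertial $h$-cobordism on $M$. The hypothesis holds in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ has a topological $S^2\times S^2$ summand, where $\partial M$ may be nonempty;
\item $M$ is closed, $\chi(M)>e(\pi)$, and either the universal cover of $M$ is spin or $4\nmid|\pi|$;
\item $M$ is closed and $\chi(M)>e(\pi)+2$.
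\end{enumerate}
\end{thmx}

\begin{corx}\label{cor:B}
If $M$ is as in Theorem~\ref{thm:A}, then Question~\ref{q:hs} has a positive answer for $M$. For each finite group $\pi$, the closed smooth 4-manifolds with fundamental group $\pi$ for which either question has a negative answer fall into finitely many homeomorphism classes.
\end{corx}

\begin{example}\
\begin{itemize}
\item Case (i) contains (KP2) and (KP3). We recover (KP1) in Remark~\ref{rem:KP1}.
\item For every closed smooth $X$ with finite fundamental group, $X\#3\mathbb{CP}^2$ has enough spheres. Thus the theorem applies to many definite manifolds, which have no $S^2\times S^2$ summand.
\item If $\pi$ has a balanced presentation, then $e(\pi)=2$. This holds for the dihedral group of order $2n$ with $n$ odd. So Rothaus's torsions \cite{Rothaus} for these groups, which the standard handle construction cannot produce \cite[Theorem C]{KP}, are realised on every closed smooth $M$ with this fundamental group and $b_2(M)>0$.
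\end{itemize}
\end{example}

The proof uses the diffeomorphisms of stabilised 4-manifolds found by Wall \cite{Wall64} and Cappell--Shaneson \cite{CS}. These also underlie the Hambleton--Kreck cancellation theorem \cite{HK93}, on which (KP2) and (KP3) depend. In place of cancellation we prove a local--global principle, in the spirit of Wall's arithmetic computation of $L$-groups \cite{Wall76}. No topological surgery or smoothing theory is needed.

The inequality in case (ii) cannot be relaxed.

\begin{thmx}\label{thm:C}
For every $m\ge2$ there are a finite group $\pi$ and closed, smooth, stably parallelisable 4-manifolds $M_1,\dots,M_m$ with fundamental group $\pi$ and $\chi(M_i)=e(\pi)$, such that:
\begin{enumerate}[(i)]
\item they are all smoothly $h$-cobordant and simple homotopy equivalent;
\item no two of them are $s$-cobordant, even topologically.
\end{enumerate}
For each $i$, some element of $\Wh(\pi)$ is not the torsion of any smooth or topological inertial $h$-cobordism on $M_i$.
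\end{thmx}

So Questions~\ref{q:inertial} and~\ref{q:hs} both have negative answers for finite fundamental groups in general. The $M_i$ are boundaries of thickened 2-complexes, as in Kreck--Schafer \cite{KS84}. They are distinguished by Reidemeister torsion modulo squares, a relative of Metzler's bias \cite{Met76} and of the quadratic bias of \cite{KS84,HN}. Those invariants separate homotopy types, whereas the $M_i$ share a simple homotopy type. Kasprowski and Nicholson \cite{KN} recently found smooth 4-manifolds with finite fundamental group that are homotopy equivalent but not simple homotopy equivalent. Their examples are not stably diffeomorphic, and hence not $h$-cobordant.

\begin{remark}
We do not know whether the $+2$ in Theorem~\ref{thm:A}(iii) is needed. Nor do we decide whether, on the exceptional closed manifolds, every torsion is realised by a smooth $h$-cobordism that need not be inertial.
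\end{remark}

\tableofcontents

\section{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}

We first reduce the theorem to a statement about isometries. We solve this over $\R$ and over each $\Z_p$ in Lemma~\ref{lem:local}, and over $\Z$ in Lemma~\ref{lem:global}. Until then $M$ is assumed to have enough spheres.

\subsection{Transvections}
Put $\Lambda=\Z\pi$, with involution $\ol g=g^{-1}$. We use right modules, with $\lambda(va,wb)=\ol a\lambda(v,w)b$. Let $V$ be the quotient of $V_0$ by the radical of $\lambda$. It is a lattice on which $\lambda$ is rationally nonsingular. For $n\ge3$, let $\VV$ be the orthogonal sum of $V$ and $n$ hyperbolic planes with standard bases $e_i,f_i$, and write $\ff=(f_1,\dots,f_n)$.

A pair $(v,a)\in\VV\times\Lambda$ is \emph{admissible} if $a+\ol a=\lambda(v,v)$. Since $w_2$ vanishes on $V_0$, every $v$ occurs in such a pair. The element $a$ is unique modulo $\{c-\ol c\}$, and its class is the self-intersection number $\mu(v)$. If $u\in\{e_i,f_i\}$, and $(v,a)$ is admissible with $v$ orthogonal to $e_i$ and $f_i$, we have the \emph{transvection}
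\begin{equation}\label{eq:transvection}
\sigma(u,v,a)\colon\ \xi\longmapsto\xi+v\lambda(u,\xi)-u\lambda(v,\xi)-ua\lambda(u,\xi),
\end{equation}
which is an isometry of $\VV$.

\begin{lemma}\label{lem:geometric}
Let $X\in\GL_n(\Lambda)$. If a product of transvections sends $\ff$ to $\ff X$, then $[X]$ is the torsion of a smooth inertial $h$-cobordism on $M$.
\end{lemma}

\begin{proof}
Attach $n$ trivial 2-handles to $M\times I$, so that the upper boundary becomes $M_n=M\#n(S^2\times S^2)$. Let the $e_i$ be the belt spheres and the $f_i$ the complementary factors. By \cite[Theorem 1.5]{CS}, whenever $w_2(v)=0$ and $a$ represents $\mu(v)$, the map \eqref{eq:transvection} on $\pi_2(M_n)$ is induced by a diffeomorphism that is the identity on $\pi_1$ and on the boundary. Hence there is such a diffeomorphism $\Phi$ with $\lambda(e_i,\Phi_*f_j)=X_{ij}$.

Attach 3-handles along the framed spheres $\Phi(f_j)$. Surgery on the $f_j$ gives back $M$, so $\Phi$ identifies the new upper boundary with $M$. Both ends of the resulting cobordism carry its fundamental group, and its relative chain complex is $X\colon\Lambda^n\to\Lambda^n$. It is therefore an $h$-cobordism with torsion $[X]$, once the sign convention for torsion is chosen suitably.
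\end{proof}

We must avoid the sign characters, where the isometry group of $V$ may be too small. Consider the central idempotent and the ideal
\[
\varepsilon=1-\frac1{|\pi^2|}\sum_{g\in\pi^2}g,\qquad \bb=\Lambda\cap\varepsilon\Q\pi=\ker\big(\Lambda\to\Z[\pi/\pi^2]\big).
\]
The group $\pi/\pi^2$ is an elementary abelian 2-group, so its Whitehead group vanishes \cite[Theorems 7.4 and 14.2]{Oliver}. Elementary matrices and trivial units lift to $\Lambda$. Hence every $x\in\Wh(\pi)$ is represented by a matrix congruent to the identity modulo $\bb$.

Admissible pairs and transvections are defined in the same way on $\VV\otimes_\Lambda R$, for $R=\Z_p\pi$ or $\R\pi$. Call them \emph{relative} if $v\varepsilon=v$ and $a\varepsilon=a$. For $R=\Lambda$, $\Z_p\pi$ or $\R\pi$, let $E(R)$ be the normal closure of the relative transvections in the group generated by all transvections. It acts trivially on the part of the module cut out by $1-\varepsilon$.

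\subsection{The local problem}

\begin{lemma}\label{lem:local}
Let $R=\R\pi$ or $\Z_p\pi$, and let $X\in\GL_n(R)$ be congruent to the identity modulo $\bb R$. Then $\ff$ is sent to $\ff X$ by an element of $E(R)$ in the first case, and by an element of the closure of $E(R)$ in the second.
\end{lemma}

\begin{proof}
The matrices for which the conclusion holds form a group $\mathcal G$, which is closed when $R=\Z_p\pi$. We identify a unit $z$ with $\diag(z,1,\dots,1)$.

\emph{Step 1: elementary matrices.} For $i\neq j$, the transvection $\sigma(f_i,-e_j\ol c,0)$ sends $f_j$ to $f_j+f_ic$ and fixes the other entries of $\ff$. Hence $\mathcal G$ contains the relative elementary group $E_n(R,\bb R)$.

\emph{Step 2: a supply of units.} Let $(v,a)$ and $(w,b)$ be admissible pairs in $V\otimes R$, the second of them relative. We claim that
\begin{equation}\label{eq:corner}
z=1-\lambda(w,v)+ba
\end{equation}
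lies in $\mathcal G$ if it is a unit. The element $\sigma(e_1,v,a)^{-1}\sigma(f_1,w,b)\sigma(e_1,v,a)$ of $E(R)$ fixes $f_2,\dots,f_n$. It sends $f_1$ to a vector $f_1z+\xi+e_1y$, with $\xi\in V\otimes R$, $\xi\varepsilon=\xi$ and $y\varepsilon=y$. This vector is isotropic, so
\[
(v',a')=\big(-\xi z^{-1},\ yz^{-1}+\ol z^{-1}\lambda(\xi,\xi)z^{-1}\big)
\]
is a relative admissible pair. Applying $\sigma(e_1,v',a')$ moves the vector to $f_1z$, which proves the claim.

\emph{Step 3: modulo the radical.} Let $J$ be the Jacobson radical of $R$. The image of $\bb R$ in $R/J$ is the product of the simple factors that do not belong to sign characters. Let $\ol R$ be one of these factors that is preserved by the involution, or a pair of them that are interchanged. Then $\ol R=M_d(k)$, where $k$ is a division ring or a product of two finite fields.

Morita equivalence turns $(V\otimes\ol R,\lambda,\mu)$ into a form over $k$. For such a form, a pair $(v,a)$ is called admissible if $a$ represents $\mu(v)$. A value $z_0$ of \eqref{eq:corner} over $k$ gives the value $\diag(z_0,1,\dots,1)$ over $\ol R$. We show that the invertible values generate $k^\times$, using Definition~\ref{def:enough}.
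\begin{itemize}
\item If $R=\R\pi$, the form is indefinite. If the form is alternating in odd characteristic, it is nonzero. If $k$ is a product, the form is a nonzero pairing of two vector spaces. In these cases there are $v,w$ with $\mu(v)=\mu(w)=0$ and with $\lambda(w,v)$ any prescribed element of $k$, or in the last case of either factor of $k$. Take $a=b=0$.
\item Otherwise $k$ is a finite field, and the form is either hermitian of rank at least one or quadratic. In the quadratic case the corresponding $S$ is self-dual and is not a sign character, so $\dim S\ge2$ and the rank is at least two. Either way, every $z_0\in k^\times$ occurs in an admissible pair $(w_0,z_0)$. Choose an admissible pair $(v,1)$. Then $(w,b)=(v-w_0,\ z_0+1-\lambda(w_0,v))$ is admissible, and \eqref{eq:corner} equals $z_0$.
\end{itemize}
Admissible pairs lift from $\ol R$ to $R$. Choose $c\in\bb R$ mapping to $1$ in $\ol R$ and to $0$ in the other factors of $R/J$. Replacing a lift $(w,b)$ by $(wc,\ol cbc)$ makes it relative, and makes $z$ equal to $1$ in the other factors.

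By Steps 1 and 2, we may now multiply $X$ by an element of $\mathcal G$ to make it congruent to the identity modulo $\bb R\cap J$. This finishes the real case, where $J=0$. In the $p$-adic case, row operations and Step 1 reduce us to a unit in $1+(\bb R\cap J)$.

\emph{Step 4: successive approximation.} Let $\mathfrak t\subset R$ be the two-sided ideal spanned by the values of $\lambda$. If $p$ divides $|\pi^2|$, then $r(S)\ge1$ for all $S$, so $\mathfrak t=R$. If not, then $\varepsilon\in R$, and for the same reason $\varepsilon\in\mathfrak t$. In both cases we can write $\varepsilon'=\sum_i\lambda(w_i,v_i)$, where $c\varepsilon'=c$ for all $c\in\bb R$. Choose admissible pairs $(w_i,b_i)$ and $(v_i,a_i)$.

Let $c\in\bb R\cap J^m$ with $m\ge1$. Step 2, applied to $(v_i,a_i)$ and $(w_i\ol c,cb_i\ol c)$, gives elements of $\mathcal G\cap(1+\bb R)$ congruent to $1-c\lambda(w_i,v_i)$ modulo $J^{2m}$. Their product is congruent to $1-c$. As $\mathcal G$ is closed, it contains all of $1+(\bb R\cap J)$.
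\end{proof}

\subsection{From local to global}
Write $\varepsilon\Q\pi=\prod A_i$ as a product of simple algebras. The involution is positive, so it preserves each $A_i$, and the symmetric central elements of $A_i$ form a totally real field $K_i$. Let $G_i$ and $H_i$ be the simply connected $K_i$-groups (spin, special unitary or symplectic) associated with the forms $\VV\otimes A_i$ and $V\otimes A_i$ respectively. The group $G_i$ is absolutely almost simple, of $K_i$-rank at least $n\geq 3$.

A real place of $K_i$ corresponds to a complex irreducible representation $S$, up to conjugation, that is not a sign character. Suppose its block matrix has $b^+$ positive and $b^-$ negative eigenvalues. At this place $H_i$ becomes
\[
\mathrm{Spin}(b^+,b^-),\qquad \mathrm{SU}(b^+,b^-),\qquad\text{or}\qquad \mathrm{Sp}(b^+/2,b^-/2),
\]
according as $S$ is of real, complex or quaternionic type. By hypothesis $b^\pm\ge1$, and $b^\pm\ge2$ in the first and third cases. So $H_i$ is semisimple and has no compact factor at any real place.

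The stabiliser of $\ff$ in $G_i$ is $P_i=N_i\rtimes H_i$, with $N_i$ unipotent. Restrict scalars to $\Q$ and put $G=\prod G_i$ and $P=\prod P_i$. Let $\A$ denote the finite ad\`eles of $\Q$, and let $\widehat G=\prod\widehat G_i$ be the completion of $G(\Q)$ for the topology defined by the arithmetic subgroups. We use the following results.
\begin{enumerate}[(a)]
\item A $P$-torsor over $\Q$ with a real point has a rational point, and $P(\Q)$ is dense in $P(\A)$. These are the Hasse principle and strong approximation for the $H_i$ \cite[Theorems 6.6 and 7.12]{PlR}. Both are unaffected by a unipotent radical.
\item Congruence subgroups of the unipotent radicals of two opposite proper parabolic $\Q$-subgroups of $G_i$ generate an arithmetic subgroup. This is due to Tits, Vaserstein, Raghunathan and Venkataramana; see \cite[Theorem 1]{Ven}.
\item The kernel $C_i$ of the surjection $\widehat G_i\to G_i(\A)$ is central \cite{Rag}. It is therefore dual to the metaplectic kernel, which has order at most two because $K_i$ is totally real, and which vanishes when a finite place is omitted \cite[Theorems 2 and 3]{PrR}. So if $C_i\neq1$, the extension is nontrivial over $G_i(K_{i,v})$ for every finite place $v$. If $G_i$ splits at $v$, it is then nontrivial over a long root subgroup $\SL_2(K_{i,v})$ \cite{Moore}.
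\end{enumerate}

\begin{lemma}\label{lem:dense}
The group $P(\Q)$ is dense in the preimage of $P(\A)$ in $\widehat G$.
\end{lemma}

\begin{proof}
We can treat each factor separately. By (a) and the finiteness of $C_i$, the closure $\widehat P_i$ of $P_i(\Q)$ maps onto $P_i(\A)$. It remains to see that $C_i\subset\widehat P_i$.

If not, then $C_i$ has order two and $\widehat P_i\to P_i(\A)$ is an isomorphism of topological groups. The extension then splits over $H_i(K_{i,v})$ for every finite $v$. Choose $v$ at which both $G_i$ and $H_i$ split. There $H_i\subset G_i$ is a standard inclusion $\mathrm{Spin}_m\subset\mathrm{Spin}_{m'}$ with $m\ge4$, or $\SL_m\subset\SL_{m'}$ with $m\ge2$, or $\mathrm{Sp}_m\subset\mathrm{Sp}_{m'}$. In each case $H_i$ contains a long root $\SL_2$ of $G_i$, contradicting (c).
\end{proof}

\begin{lemma}\label{lem:global}
If $X\in\GL_n(\Lambda)$ is congruent to the identity modulo $\bb$, then an element of $E(\Lambda)$ sends $\ff$ to $\ff X$.
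\end{lemma}

\begin{proof}
The conjugates of relative transvections that generate $E(R)$ are unipotent, so they have unique unipotent lifts to $G$. Let $\Delta\subset G(\Q)$ be the group generated by these lifts for $R=\Lambda$. Let $\Delta_p\subset G(\Q_p)$ be the closure of the corresponding group for $R=\Z_p\pi$.

The group $\Delta$ preserves the lattice $\VV\varepsilon$. It contains congruence subgroups of the unipotent radicals of the stabilisers of $e_1A_i$ and $f_1A_i$, for each $i$. So it is arithmetic by (b).

An admissible pair over $\Z_p\pi$ is a limit of integral admissible pairs that tend to $(0,0)$ at all other primes. Indeed, approximate $v$ and $a$ separately by the Chinese remainder theorem, and then add half of the error $\lambda(v,v)-a-\ol a$ to $a$. The same works for relative pairs. Hence the closure of $\Delta$ in $G(\A)$ contains $\prod_p\Delta_p$.

Let $T\subset G$ be the variety of elements sending $\ff\varepsilon$ to $\ff X\varepsilon$. By Lemma~\ref{lem:local} it has a real point. It is thus a $P$-torsor, and by (a) it has a rational point $\psi$. Lemma~\ref{lem:local} also gives $\phi_p\in\Delta_p\cap T(\Q_p)$ for all $p$.

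The closure $\widehat\Delta$ of $\Delta$ in $\widehat G$ is compact and open, and meets $G(\Q)$ in $\Delta$. By compactness it contains a lift $\widehat\phi$ of $(\phi_p)_p$. Now $\psi^{-1}\widehat\phi$ lies over $P(\A)$. By Lemma~\ref{lem:dense}, its open neighbourhood $\psi^{-1}\widehat\Delta$ contains some $s\in P(\Q)$. Then $\psi s\in\Delta\cap T(\Q)$. Its image in $E(\Lambda)$ sends $\ff$ to $\ff X$ on the $\varepsilon$-part. On the $(1-\varepsilon)$-part, both this element and $X$ are the identity.
\end{proof}

Lemmas~\ref{lem:geometric} and~\ref{lem:global} prove the first assertion of Theorem~\ref{thm:A}.

\subsection{Finding enough spheres}
In case (i), $V_0$ contains a hyperbolic plane over $\Lambda$, so $r(S)\ge\dim S$ for all $S$.

Now let $M$ be closed. For $S$ complex and nontrivial, $H_2(M;S)$ is spanned by spherical classes and has dimension $\chi(M)\dim S$. By the $G$-signature theorem its signature is $\sigma(M)\dim S$. Hence $b^\pm=(1+b^\pm(M))\dim S$, and $r(S)\ge\dim S$.

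For $S$ over $\ol\F_p$, Poincar\'e duality gives a perfect pairing between $H_2(M;S)$ and $H_2(M;S^*)$, and shows that their dimension is
\[
\chi(M)\dim S+h_1(S)+h_1(S^*)-h_0(S)-h_0(S^*).
\]
By the Hopf exact sequence, the images of $\pi_2(M)\otimes_\Lambda S$ and $\pi_2(M)\otimes_\Lambda S^*$ have codimensions $h_2(S)$ and $h_2(S^*)$. The pairing between these images therefore has rank at least
\[
\big(\chi(M)-\nu(S)-\nu(S^*)\big)\dim S\ \ge\ \big(\chi(M)-e(\pi)\big)\dim S .
\]
The module $\pi_2(M)/V_0$ is zero if the universal cover is spin, and is $\F_2$ otherwise. So passing to $V_0$ can only change the rank when the universal cover is not spin and $S$ is trivial of characteristic two. The rank then drops by at most two. If $4\nmid|\pi|$, then $|\pi^2|$ is odd and this $S$ is exempt. This proves cases (ii) and (iii), and completes the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
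Let $U\colon M\leadsto N$ be a smooth $h$-cobordism with torsion $y$. Choose a smooth inertial $h$-cobordism $W\colon M\leadsto M'$ with torsion $-\ol y$. By the duality formula \cite{Mil66}, $W$ has torsion $-y$ when read from $M'$. So $W\cup_MU$ is an $s$-cobordism from $M'\cong M$ to $N$.

For the second statement, the exceptions satisfy $2\le\chi(M)\le e(\pi)+2$. There are only finitely many homeomorphism classes of closed 4-manifolds with a given finite fundamental group and Euler characteristic \cite[Corollary 1.5]{HK88}.
\end{proof}

\begin{remark}\label{rem:KP1}
The construction in Lemma~\ref{lem:geometric} also gives (KP1), without the hypothesis of enough spheres. Suppose that $x=[X]$ satisfies $\ol x=x$, which is automatic if $\SK_1(\Z\pi)=0$ \cite[Corollary 7.5]{Oliver}. The isometry of the hyperbolic form induced by $X$ is then simple, and it is trivial in $L_5^h(\Z\pi)$. If $L^s_5(\Z\pi)\to L^h_5(\Z\pi)$ is injective, it is also trivial in $L_5^s(\Z\pi)$. By the definition of this group \cite[Chapter 6]{WallSCM}, it is stably a product of transvections, interchanges of $e_i$ with $f_i$, and multiplications of $e_i$ and $f_i$ by some $\pm g$. All of these are induced by diffeomorphisms of $M_n$.
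\end{remark}

\section{Proof of Theorem~\ref{thm:C}}

We construct a group for which a 2-complex attains Swan's bound $\nu(S)$ at many orthogonal representations $S$. At such an $S$, Reidemeister torsion modulo squares will obstruct $s$-cobordisms between the associated 4-manifolds.

\subsection{The groups}
Let $\ell\equiv3\pmod4$ be a large prime, and put $n=(\ell-1)/2$, which is odd. Let
\[
Q_0=\langle t,s\mid t^\ell,\ s^4,\ sts^{-1}=t^{-1}\rangle,\qquad Q=Q_0\times\langle z\mid z^2\rangle,\qquad q=|Q|=8\ell .
\]
The solutions of $g^2=1$ in $Q$ form the central subgroup $\Omega=\langle s^2,z\rangle$ of order four.

Let $p\equiv1\pmod{4\ell}$ be a prime. Then $\F_p$ is a splitting field for $Q$, and $-1$ is a square in $\F_p$. Fix a primitive $\ell$th root of unity $\zeta_p\in\F_p$. For $1\le j\le n$, let $S_j=\F_p^2$ be the representation
\[
t\mapsto\begin{pmatrix}\zeta_p^j&0\\0&\zeta_p^{-j}\end{pmatrix},\qquad s\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad z\mapsto-1 .
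\]
It preserves the symmetric form with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The $S_j$ are exactly the two-dimensional irreducibles on which $s^2$ acts trivially and $\Omega$ does not, so $\Aut(Q)$ permutes them. For $X\in\GL(\Z Q)$, let $\kappa(X)\in\{\pm1\}^n$ be the vector of Legendre symbols of the determinants $\det_{S_j}X\in\F_p^\times$.

\begin{lemma}\label{lem:units}
The prime $p$ can be chosen so that $\kappa$ takes at least $2^{n-1}$ values on $\GL(\Z Q_0)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a complex primitive $\ell$th root of unity, let $F=\Q(\zeta+\zeta^{-1})$, and let $\eta\in\mathcal O_F^\times$. Since $\eta^n\equiv\pm1$ modulo $1-\zeta$, there is a symmetric unit $u\in\Z\langle t\rangle$ of augmentation $1$ with $u(\zeta)=\pm\eta^n$. The group $(\F_2\langle t\rangle)^\times$ has odd order. After passing to an odd power, we may thus assume that $u\equiv1\pmod2$.

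For the dihedral group $D=Q_0/\langle s^2\rangle$, consider
\[
y=1+\tfrac12(u-1)(1+s)\in\Z D .
\]
As $u$ is central, $y$ is a unit, with inverse given by the same formula for $u^{-1}$. The ring $\F_2D$ is the product of $\F_2[C_2]$ and matrix algebras over finite fields. The image of $y$ is $1$ in the first factor and unipotent in the others, so it is trivial in $K_1(\F_2D)$. Now $\Z Q_0$ is the pullback of $\Z D$ and $\Z Q_0/(1+s^2)$ over $\F_2D$. By the Mayer--Vietoris sequence \cite[\S3]{Mil71}, $y$ lifts to the class of some $X_\eta\in\GL(\Z Q_0)$. For every $p$ we have $\det_{S_j}X_\eta=u(\zeta_p^j)$.

Let $U=\mathcal O_F^\times/\pm(\mathcal O_F^\times)^2$, a group of order $2^{n-1}$. As $n$ is odd, Dirichlet's unit theorem shows that $U$ is a summand of the regular module $\F_2[\mathrm{Gal}(F/\Q)]$. So some character $\psi\colon U\to\{\pm1\}$ has Galois conjugates that span the dual of $U$.

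We have $\Q(\zeta_{4\ell})=F(\sqrt{-1},\sqrt{-\ell})$, and $\ell$ has odd valuation $n$ in $F$. Hence no nontrivial element of $U$ becomes a square in $\Q(\zeta_{4\ell})$. By Kummer theory and Chebotarev's theorem, $\psi$ is the quadratic residue symbol at some unramified degree one prime of $\Q(\zeta_{4\ell})$. Let $p$ be its residue characteristic and $\zeta_p$ the image of $\zeta$. Then $\kappa(X_\eta)$ lists the values on $\eta$ of the conjugates of $\psi$, and so determines the class of $\eta$ in $U$.
\end{proof}

Fix such a prime $p$, and fix $2^{n-1}$ matrices over $\Z Q_0$ with distinct values of $\kappa$. Let $k$ be an even integer, larger than the sizes of these matrices, with $\binom{k/2}{2}q\ge q^2+k+kq$. Define
\[
L=L_1\oplus\dots\oplus L_k,\qquad L_i=\F_pQ,\qquad \pi=L\rtimes Q,\qquad \chi_0=k^2q/2 .
\]
The irreducible representations $T$ of $\pi$ in characteristic $p$ are those of $Q$, and
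\[
H_*(\pi;T)=(H_*(L;\F_p)\otimes T)_Q .
\]
Here $H_1(L;\F_p)=L$, and there is a natural exact sequence
\begin{equation}\label{eq:H2}
0\to\textstyle\bigwedge^2L\to H_2(L;\F_p)\to L\to0 .
\end{equation}
The Brauer character of $L$ is $kq$ at the identity and zero elsewhere. If $\varphi_T$ is the Brauer character of $T$, we obtain
\[
\nu(T)\dim T=\dim(\textstyle\bigwedge^2L\otimes T)_Q+\dim T_Q=\chi_0\dim T-\dfrac k2\displaystyle\sum_{g\in\Omega}\varphi_T(g)+\dim T_Q .
\]
The sum is $4\dim T$ if $\Omega$ acts trivially on $T$, and zero otherwise. Therefore
\begin{equation}\label{eq:nu}
\nu(T)\le\chi_0\ \text{ for all }T,\qquad\text{and}\qquad\nu(S_j)=\chi_0 .
\end{equation}

\subsection{The 2-complexes}
The next proof hides inconvenient relators inside commutator relators. Related devices appear in work of Metzler \cite{Met90} and Harlander \cite{Har}.

\begin{lemma}\label{lem:complexes}
There are $m\ge k$ and finite 2-complexes $K_X$, for $X\in\GL_m(\Z Q)$, with $\pi_1(K_X)=\pi$ and $\chi(K_X)=\chi_0$. There are homotopy equivalences $K_X\to K:=K_{\mathrm{Id}}$ that induce the identity on $\pi$ and have torsion $[X]$.
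\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free group on the $d=q-1+k$ generators $x_g$, for $1\neq g\in Q$, and $c_1,\dots,c_k$. Put $x_1=1$ and $c_{i,g}=x_gc_ix_g^{-1}$. The group $\pi$ is presented by the set $\mathcal R$ of relators
\[
x_gx_hx_{gh}^{-1},\qquad c_i^p,\qquad[c_i,c_{i,g}],
\]
together with the $\binom k2q$ commutators $\gamma=[c_i,c_{j,g}]$ with $i<j$.

Split the indices into halves $I=\{1,\dots,k/2\}$ and $I'=\{k/2+1,\dots,k\}$. By the choice of $k$, we can assign $\rho_\gamma\in\mathcal R\cup\{1\}$ to each $\gamma$ so that:
\begin{itemize}
\item $\rho_\gamma=1$ if $i\in I$ and $j\in I'$;
\item each element of $\mathcal R$ equals $\rho_\gamma$ for some $\gamma$ with $i,j\in I$, and also for some $\gamma$ with $i,j\in I'$.
\end{itemize}
Let $\Gamma$ be the quotient of $\mathcal F$ by the relators $\gamma\rho_\gamma^{-1}$, and let $A=\ker(\Gamma\to\pi)$. Then $A$ is the normal closure of $\mathcal R$ in $\Gamma$.

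\emph{We claim that $A$ is an $\F_pQ$-module.} Let $B,B'\le\Gamma$ be generated by the $c_{i,g}$ with $i\in I$ and with $i\in I'$ respectively. By construction $\mathcal R\subset B\cap B'$. Let $\mathcal F_0$ be the free group on the $x_g$. The kernel of $\mathcal F_0\to Q$ is generated as a group by the $x_gx_hx_{gh}^{-1}$, so it maps into $B\cap B'$.

For $i\in I$, the element $c_i$ commutes with $B'$, and hence with this kernel. So $\mathcal F_0$ permutes the $c_{i,g}$ through its quotient $Q$. For $j\in I'$, conjugating the relation $[c_i,c_{j,g}]=1$ by $x_g^{-1}$ now shows that $c_j$ commutes with $B$. So $\mathcal F_0$ permutes the $c_{j,g}$ in the same way. It follows that $[B,B']=1$, and that $B$ and $B'$ are normal in $\Gamma$.

Thus $A\subset B\cap B'$ is central in $BB'$, and $\Gamma/BB'=Q$ acts on it. Each $\rho\in\mathcal R$ is a commutator $[c_i,c_{j,g}]$ that is central in $BB'$. Since $c_i^p\in A$, we get $\rho^p=[c_i^p,c_{j,g}]=1$. This proves the claim.

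\emph{Next we count generators of $A$.} Let $\mathcal N=\ker(\mathcal F\to\pi)$, and let $\ol{\mathcal N}=\mathcal N^{\mathrm{ab}}\otimes_{\Z\pi}\F_pQ$. By the claim, $A$ is the quotient of $\ol{\mathcal N}$ by the submodule generated by the $\gamma\rho_\gamma^{-1}$.

This submodule is free on these elements. To see this, let $\widehat L$ be the central extension of $L$ by $\bigoplus_{i<j}L_i\otimes L_j$ with the $Q$-equivariant cocycle $(a,b)\mapsto\sum_{i<j}a_i\otimes b_j$. The evident homomorphism $\mathcal F\to\widehat L\rtimes Q$ kills $\mathcal R$. It sends $[c_i,c_{j,g}]$ to $1\otimes g\in L_i\otimes L_j$, and these elements form an $\F_pQ$-basis of $\bigoplus_{i<j}L_i\otimes L_j$.

The exact sequence $0\to\mathcal N^{\mathrm{ab}}\to(\Z\pi)^d\to\Z\pi\to\Z\to0$ and \eqref{eq:nu} give
\[
\dim(\ol{\mathcal N}\otimes_QT)=(\nu(T)+d-1)\dim T\le(\chi_0+d-1)\dim T
\]
for every irreducible $T$. Since $\F_pQ$ is split semisimple, $A$ is generated by
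\[
m=\chi_0+d-1-\textstyle\binom k2q
\]
elements, and $m\geq k$. Choose words $r_1,\dots,r_m\in\mathcal N$ representing such generators.

Given $X$, let $r^X_j$ be a product of conjugates of the $r_i^{\pm1}$ by the $x_g$, with multiplicities prescribed by the $j$th column of $X$. The $r_j^X$ also generate the module $A$. So the $\gamma\rho_\gamma^{-1}$ and the $r_j^X$ present $\pi$. Let $K_X$ be the presentation complex, which has Euler characteristic $1-d+\binom k2q+m=\chi_0$. The expressions for the $r_j^X$ define a map $K_X\to K$ that is the identity on the 1-skeleton. It induces $\mathrm{Id}\oplus X$ on the 2-chains of the universal covers. Hence it is a homotopy equivalence with torsion $[X]$.
\end{proof}

Combining Lemma~\ref{lem:complexes} with \eqref{eq:nu} and Swan's inequality gives $e(\pi)=2\chi_0$. The map $H_i(K_X;S_j)\to H_i(\pi;S_j)$ is bijective for $i\le1$ and surjective for $i=2$. Since $\nu(S_j)=\chi(K_X)$, counting dimensions shows that
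\begin{equation}\label{eq:efficient}
H_i(K_X;S_j)\xrightarrow{\ \cong\ }H_i(\pi;S_j)\qquad\text{for }i\le2 .
\end{equation}

\subsection{Torsion modulo squares}
A \emph{volume class} on a finite-dimensional graded $\F_p$-vector space is a nonzero element of its determinant line, taken modulo squares. There are two volume classes, permuted by $\F_p^\times/(\F_p^\times)^2=\{\pm1\}$. A volume class determines one on the dual space. As $-1$ is a square, the order of a basis does not matter.

Let $(Y,Y')$ be a finite CW pair with a map to $BQ$. The cells and the standard basis of $S_j$ give a volume class on $C_*(Y,Y';S_j)$. This is well defined because $\det_{S_j}g=\pm1$ for $g\in Q$. Let $\omega_j(Y,Y')$ be the induced volume class on $H_*(Y,Y';S_j)$. It is the Reidemeister torsion modulo squares, and it has the following standard properties \cite{Mil66}.
\begin{enumerate}[(T1)]
\item It is multiplicative in the long exact sequence of a pair, and is preserved by excision.
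\item A homotopy equivalence changes it by the Legendre symbol of $\det_{S_j}$ of the Whitehead torsion.
\item For a compact oriented manifold $Y$, the classes $\omega_j(Y)$ and $\omega_j(Y,\partial Y)$ correspond under Poincar\'e duality. Here we use the invariant form on $S_j$, whose determinant $-1$ is a square.
\end{enumerate}
All of this applies to compact topological manifolds too \cite[Essay III]{KS77}.

Let $Z$ be a closed oriented topological 5-manifold with a map to $BQ$. Choose bases of $H_i(Z;S_j)$ for $i\le2$, and take the Poincar\'e dual bases for $i\ge3$. The resulting volume class $\delta_j(Z)$ does not depend on the choices. Define $\theta_j(Z)=\omega_j(Z)/\delta_j(Z)\in\{\pm1\}$.

\begin{lemma}\label{lem:theta}
The sign $\theta_j(Z)$ is independent of $j$.
\end{lemma}

\begin{proof}
Suppose first that $Z=\partial Y$ over $BQ$, with $Y$ compact and oriented. We use coefficients in $S_j$. The image $U$ of $H_3(Y)\to H_3(Y,Z)$ carries a nonsingular alternating form. The long exact sequence of $(Y,Z)$ is obtained by splicing
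\[
0\to U\to H_3(Y,Z)\to H_2(Z)\to H_2(Y)\to\dots\to H_0(Y,Z)\to0
\]
with its dual. Give $U$ the volume class of a symplectic basis, which is self-dual. Choose volume classes on the other terms displayed, and take the dual ones on the other half of the sequence. The two halves have equal torsion modulo squares, so the whole sequence has trivial torsion.

On $H_*(Z)$ our choices give $\delta_j(Z)$. By (T3), our choices on $H_*(Y)$ and on $H_*(Y,Z)$ differ from $\omega_j(Y)$ and $\omega_j(Y,Z)$ by the same sign. So (T1) gives $\theta_j(Z)=1$. Hence $\theta_j$ is a homomorphism $\Omega_5^{\mathrm{STop}}(BQ)\to\{\pm1\}$.

Let $Q_2=\langle s,z\rangle$. Since $Q=\langle t\rangle\rtimes Q_2$ and $\ell$ is odd, the map $BQ_2\to BQ$ induces an isomorphism on $\Z_{(2)}$-homology, and therefore on bordism localised at $2$. So $\theta_j$ is determined by its restriction to $\Omega_5^{\mathrm{STop}}(BQ_2)$. But the restriction of $S_j$ to $Q_2$, with its basis and form, is independent of $j$.
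\end{proof}

Let $O_j$ be the set of volume classes on $\bigoplus_{i\le2}H_i(\pi;S_j)$, and let $O=\prod_jO_j$. The group $\Aut(\pi)$ preserves the normal Sylow subgroup $L$, so it permutes the $S_j$ up to isomorphism. These isomorphisms are unique up to scalars. Scalars act trivially on $O_j$, since the total dimension is even by \eqref{eq:nu}. Hence $\Aut(\pi)$ acts on $O$.

By \eqref{eq:efficient}, the classes $\omega_j(K_X)$ define an element $\omega(K_X)\in O$. Since $\chi_0$ is even, this element does not depend on the bases of the $S_j$. By (T2),
\begin{equation}\label{eq:kappa}
\omega(K_X)=\kappa(X)\cdot\omega(K).
\end{equation}

\begin{lemma}\label{lem:aut}
The orbits of $\Aut(\pi)$ on $O$ have at most $q^3$ elements.
\end{lemma}

\begin{proof}
As $Q$ has three generators, $|\Aut(Q)|\le q^3$. So it suffices to show that an automorphism $\alpha$ of $\pi$ that induces the identity on $Q$ acts trivially on each $O_j$.

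Such an $\alpha$ acts on $H_*(\pi;S_j)$ through its restriction to $L$, which is $Q$-linear. The action on $H_0$ is trivial. By \eqref{eq:H2}, the determinant on $(L\otimes S_j)_Q$ occurs twice, once in $H_1$ and once in $H_2$. This leaves $(\bigwedge^2L\otimes S_j)_Q$.

Let $L_\pm$ be the eigenspaces of $z$ on $L$, and let $\alpha_\pm$ be the restrictions of $\alpha$. Since $z$ acts on $S_j$ by $-1$, the remaining space equals $(L_+\otimes L_-\otimes S_j)_Q$. As $k$ is even, $L_-$ is a sum of two isomorphic $Q$-modules. So $\alpha_+\otimes1\otimes1$ has square determinant on this space. The same holds for $1\otimes\alpha_-\otimes1$.
\end{proof}

\subsection{The manifolds}
Let $N_X$ be a parallelisable 5-dimensional handlebody with spine $K_X$, and let $M_X=\partial N_X$. Then $M_X$ is a closed, smooth, stably parallelisable 4-manifold. It has fundamental group $\pi$, and $\chi(M_X)=2\chi_0=e(\pi)$. We only use the $2^{n-1}$ matrices $X$ fixed after Lemma~\ref{lem:units}, stabilised to size $m$.

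As in \cite[\S2]{KS84}, immersion theory and general position turn $K_X\to K$ into an embedding of $N_X$ in the interior of $N_{\mathrm{Id}}$. The spines have codimension three, so both ends of the complement carry its fundamental group. By excision and duality, the complement is a smooth $h$-cobordism $M_X\leadsto M_{\mathrm{Id}}$ with torsion $x=[X]$.

The induced homotopy equivalence has torsion $\pm(x-\ol x)$. The Sylow subgroups of $Q_0$ are cyclic, so $\SK_1(\Z Q_0)=0$ and the involution on $\Wh(Q_0)$ is trivial \cite[Theorem 14.2 and Corollary 7.5]{Oliver}. So the $M_X$ are all smoothly $h$-cobordant and simple homotopy equivalent.

\begin{lemma}\label{lem:obstruction}
If $M_X$ and $M_Y$ are topologically $s$-cobordant, then $\omega(K_X)=\pm\,\alpha\cdot\omega(K_Y)$ for some $\alpha\in\Aut(\pi)$, with the same sign in every coordinate.
\end{lemma}

\begin{proof}
Let $W$ be an $s$-cobordism, and form the closed orientable 5-manifold $Z=N_X\cup W\cup N_Y$. Identify $\pi_1(Z)$ with $\pi$ using $N_X$. Then the inclusion of $N_Y$ induces some $\alpha\in\Aut(\pi)$.

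We use coefficients in $S_j$. By excision and duality, $H_i(Z,N_X\cup W)\cong H_{5-i}(N_Y)^*$, which vanishes for $i\le2$. So $H_i(N_X)\to H_i(Z)$ is onto for $i\le2$, and by \eqref{eq:efficient} it is also injective. The same holds for $N_Y$. Thus in degrees $i\le2$ we have identifications
\[
H_i(N_X)=H_i(N_Y)=H_i(Z)=H_i(\pi),
\]
and in degrees $i\ge3$ the map $H_i(Z)\to H_{5-i}(N_Y)^*$ is Poincar\'e duality.

The inclusion $N_X\subset N_X\cup W$ is a simple homotopy equivalence. By (T1)--(T3), the class $\omega_j(Z)$ is therefore given by $\omega_j(K_X)$ in degrees at most two, and by the dual of $(\alpha\cdot\omega(K_Y))_j$ in degrees at least three. Hence
\[
\theta_j(Z)=\omega_j(K_X)\big/(\alpha\cdot\omega(K_Y))_j ,
\]
and Lemma~\ref{lem:theta} completes the proof.
\end{proof}

By \eqref{eq:kappa}, our $2^{n-1}$ matrices give distinct elements of $O$. By Lemmas~\ref{lem:aut} and~\ref{lem:obstruction}, at most $2q^3$ of the corresponding manifolds lie in any one $s$-cobordism class. So they represent at least
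\[
\frac{2^{(\ell-3)/2}}{2\,(8\ell)^3}
\]
topological $s$-cobordism classes. This tends to infinity with $\ell$, which proves parts (i) and (ii) of Theorem~\ref{thm:C}.

Finally, suppose that every torsion were realised by a topological inertial $h$-cobordism on some $M_i$. The proof of Corollary~\ref{cor:B} would then make $M_i$ topologically $s$-cobordant to all the others, contradicting (ii). This completes the proof of Theorem~\ref{thm:C}.

\end{document}
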